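\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{myproposition}[mytheorem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathcal{S}'_p}
\newcommand{\Bd}{\mathcal{B}'}
\DeclareMathOperator{\vol}{vol}

\title[Stochastic completeness and tempered distributions]{Stochastic completeness and the positivity preserving property for tempered distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

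\begin{abstract}
Bisterzo and Marini proved that a Riemannian manifold is stochastically complete exactly when every bounded solution of $(-\Delta+1)u\ge0$ is non-negative. We show that the equivalence persists when $u$ is only bounded from below by a constant plus a tempered distribution, meaning a finite sum of iterated Laplacians of functions in a weighted $L^p$ space, $1<p<\infty$. Both the manifold and the order of the distribution are arbitrary. In particular, Kato's positivity theorem for tempered distributions on $\R^n$ extends to every complete manifold, and the Braverman--Milatovic--Shubin conjecture holds for all powers of $-\Delta+1$. The range of $p$ and the weight are optimal. For iterated Laplacians of bounded functions, we prove that positivity is preserved under the Omori--Yau maximum principle or under Grigor'yan's volume test, but not under geodesic and stochastic completeness alone. The proofs rest on majorizing subsolutions by solutions of a Keller--Osserman type inequality.
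\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected Riemannian manifold without boundary, possibly incomplete, with measure $d\mu_g$ and Laplace--Beltrami operator $\Delta=\operatorname{div}\nabla$. We fix $o\in M$, write $r=d(o,\cdot)$ and $B_R=\{r<R\}$, and set
\[
H=-\Delta+1 .
\]
Functions and distributions are real valued, and functions act on $C_c^\infty(M)$ by integration against $d\mu_g$. Inequalities are meant in the sense of distributions: $u\ge w$ if $\langle u-w,\varphi\rangle\ge0$ whenever $0\le\varphi\in C_c^\infty(M)$. If a distribution satisfies $Hu\ge0$, then $Hu$ is a Radon measure and hence $u\in L^1_{\loc}(M)$. The following terminology goes back to G\"uneysu, \cite{G16}.

\begin{defin}
Let $\mathcal C$ be a set of distributions on $M$. The manifold has the \emph{$\mathcal C$-positivity preserving property} if $u\in\mathcal C$ and $Hu\ge0$ imply $u\ge0$.
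\end{defin}

On $\R^n$ the property holds for all tempered distributions, as Kato observed in \cite{K}. His argument uses the explicit kernel of $H^{-1}$, and the theory on manifolds has been developed for classes of functions instead. Braverman, Milatovic and Shubin conjectured in \cite{BMS} that complete manifolds are $L^2$-positivity preserving. After several results under curvature bounds, among them \cite{G16,MV}, this was proved for all $L^p$, $1<p<\infty$, by Pigola and Veronelli, \cite{PV}; see also the subsequent paper with Valtorta, \cite{PVV}. For $p=\infty$ a different notion of completeness is relevant.

\begin{defin}
The manifold is \emph{stochastically complete} if every bounded $C^2$ function $y\ge0$ with $\Delta y\ge y$ vanishes identically.
\end{defin}

This is equivalent to the non-explosion of Brownian motion, see \cite{Gr99}. Our starting point is the main theorem of Bisterzo and Marini, \cite[Theorem A]{BM}:
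\begin{equation}\label{eq:BM}
\text{$M$ is $L^\infty$-positivity preserving}\iff\text{$M$ is stochastically complete.}
\end{equation}
Later work has treated $L^p_{\loc}$ functions of exponential growth, \cite{BFP,ACR}, incomplete manifolds, \cite{PVV,BV,BLV}, Dirichlet spaces, \cite{GPSV}, and bounded solutions of fractional equations, \cite{CH}. In these results the global hypothesis bounds the size of $u$, or of its negative part. Kato's hypothesis only bounds a smoothed version of $u$, so that a very large negative part might be hidden by cancellations. We shall prove that such cancellations can be ruled out with no information on the geometry.

To define tempered distributions on $M$, let
\[
\varrho(x)=\sup\{t\in(0,1] : \text{the ball $B_t(x)$ is relatively compact}\}.
\]
This is a positive $1$-Lipschitz function, and $\varrho\equiv1$ when $M$ is complete.

\begin{defin}\label{def:tempered}
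Let $1<p<\infty$ and $dm_p=\varrho^{-2}e^{-2\sqrt{p-1}\,r}d\mu_g$. A distribution $w$ is \emph{$p$-tempered}, written $w\in\Sp(M)$, if for some $N\in\N$
\begin{equation}\label{eq:w}
w=\sum_{j=0}^N\Delta^jf_j
\end{equation}
with $\varrho^{-2j}f_j\in L^p(M,dm_p)$ for all $j$. It is \emph{bounded}, written $w\in\Bd(M)$, if \eqref{eq:w} holds with all $f_j\in L^\infty(M)$.
\end{defin}

The space $\Sp(M)$ does not depend on $o$. If $M$ is complete, it contains $L^p(M)$ and is stable under $\Delta$. On $\R^n$ it contains all the tempered distributions of Schwartz. Our main result extends \eqref{eq:BM} as follows.

\begin{mytheorem}\label{thm:A}
Let $(M,g)$ be any Riemannian manifold and let $1<p<\infty$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M$ is stochastically complete;
\item $M$ has the $\bigl(L^\infty(M)+\Sp(M)\bigr)$-positivity preserving property;
\item if $Hu\ge0$ and $u\ge-c-w$ for a constant $c\ge0$ and some $w\in\Sp(M)$, then $u\ge0$.
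\end{enumerate}
Moreover, without assuming stochastic completeness, every $u$ as in (iii) satisfies $u\ge-c$.
\end{mytheorem}

The last assertion, with $c=0$, contains the theorems of Kato and of Pigola and Veronelli. Since it can be iterated, it also gives the following.

\begin{mycorollary}\label{cor:B}
Let $M$ be geodesically complete, $1<p<\infty$ and $k\ge1$ an integer. If $u\in L^p(M)$, or more generally $u\in\Sp(M)$, and $(-\Delta+1)^ku\ge0$, then $u\ge0$.
\end{mycorollary}

For $u\in L^2(M)$ and the \emph{equation} $H^ku=0$, this is the essential self-adjointness of the powers of the Laplacian, \cite{Ch}. The proof in \cite{Ch} uses the wave group, which does not preserve positivity.

\begin{remark}\label{rmk:sharp}
Theorem \ref{thm:A} becomes false if, in the measure $dm_p$, one replaces $2\sqrt{p-1}$ by a larger constant or $\varrho^{-2}$ by $\varrho^{-2+\eps}$; see Section \ref{sec:weight}. For functions on complete manifolds, the sharp exponential rate is due to Al\'ias, Colombo and Rigoli, \cite{ACR}. The theorem also fails for $p=1$, because the complete surface of \cite[Theorem B]{BM} has finite area, hence is stochastically complete, and is not $L^1$-positivity preserving.
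\end{remark}

There remains the endpoint $p=\infty$. In view of Theorem \ref{thm:A}, one would expect stochastic completeness to be equivalent to the $\Bd(M)$-positivity preserving property. This fails already for $N=1$.

\begin{mytheorem}\label{thm:C}
For every $\eps>0$ and $n\ge3$ there is a geodesically and stochastically complete $n$-manifold, with $\log\vol B_R\le CR^{2+\eps}$ for $R\ge1$, carrying a bounded function $f\ge0$ such that
\[
Hf\ge0,\qquad Hf\ne0,\qquad H^2f\le0 .
\]
In particular, $u=-Hf$ violates the $\Bd(M)$-positivity preserving property.
\end{mytheorem}

Nevertheless, two of the standard criteria for stochastic completeness do give this stronger property. Recall that the \emph{Omori--Yau maximum principle} holds on $M$ if every $\phi\in C^2(M)$ which is bounded above admits points $x_k$ with $\phi(x_k)\to\sup\phi$, $|\nabla\phi(x_k)|\to0$ and $\limsup\Delta\phi(x_k)\le0$. Without the condition on the gradient, this is equivalent to stochastic completeness, \cite{PRS}.

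\begin{mytheorem}\label{thm:D}
Assume that
\begin{equation}\label{eq:KO}\tag{KO}
\text{for each $q>1$, the only $C^2$ solution $U\ge0$ of $\Delta U=U^q$ on $M$ is $U\equiv0$.}
\end{equation}
If $Hu\ge0$ and $u\ge-w$ for some $w\in\Bd(M)$, then $u\ge0$. Condition \eqref{eq:KO} holds if either
\begin{enumerate}[label=(\alph*)]
\item $M$ satisfies the Omori--Yau maximum principle, or
\item $M$ is complete and $\displaystyle\int^\infty\frac{R\,dR}{\log(2+\vol B_R)}=\infty$.
\end{enumerate}
\end{mytheorem}

Condition (b) is Grigor'yan's volume test. By Theorem \ref{thm:C} it cannot be relaxed to $\log\vol B_R=O(R^{2+\eps})$, even among stochastically complete manifolds. We do not obtain a necessary and sufficient condition for the $\Bd(M)$-positivity preserving property.

Theorem \ref{thm:A} is deduced from an interior estimate whose constant depends neither on the manifold nor on its dimension. We write $E^\eps=\{x: d(x,E)<\eps\}$.

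\begin{mytheorem}\label{thm:E}
Let $1<p<\infty$ and $0<\eps\le1$, and let $E$ be a compact set with $E^\eps\Subset M$. Suppose that $v\in L^1_{\loc}(E^\eps)$ and $f_0,\dots,f_N\in L^p(E^\eps)$ satisfy $Hv\le0$ and $v\le\sum_j\Delta^jf_j$ on $E^\eps$. Then
\[
\|v_+\|_{L^p(E)}\le C(N,p)\sum_{j=0}^N\eps^{-2j}\|f_j\|_{L^p(E^\eps)} .
\]
\end{mytheorem}

Theorems \ref{thm:D} and \ref{thm:E} both come from the next statement. It trades the derivatives in \eqref{eq:w} for a superlinear absorption term, of the kind studied by Keller and Osserman.

\begin{myproposition}\label{prop:F}
Let $\Omega\subset M$ be open, $1<p\le\infty$ and $0<\tau\le1$. Let $w$ be given by \eqref{eq:w} with $f_j\in L^p(M)$, and let $v\in L^1_{\loc}(\Omega)$ satisfy $Hv\le0$ and $v\le w$ on $\Omega$. Set $m=2N+5$. Then there are non-negative functions $U,S\in L^\infty_{\loc}(\Omega)$ and $F\in L^p(M)$ such that, on $\Omega$,
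\begin{enumerate}[label=(\roman*)]
\item $v\le U+F$, and $\|F\|_p\le C(N)\sum_j\tau^{-j}\|f_j\|_p$;
\item $\tau\Delta U\ge S\ge U/2$;
\item almost everywhere, $S\ge\lambda U-\lambda^mF$ for all $\lambda\ge1$.
\end{enumerate}
\end{myproposition}

In Section \ref{sec:main} we prove Theorem \ref{thm:A} and Corollary \ref{cor:B}, taking Theorem \ref{thm:E} for granted. Section \ref{sec:major} contains the construction of the majorant $U$ and the proofs of Theorems \ref{thm:E} and \ref{thm:D}. The counterexamples are collected in Section \ref{sec:counter}.

\section{Tempered distributions and stochastic completeness}\label{sec:main}

We use two local results, valid on any open subset of a Riemannian manifold.

\begin{thm}[{\cite[Theorems 4.1 and 3.1]{PVV}}]\label{thm:PVV}
Let $y,h\in L^1_{\loc}$.
\begin{enumerate}[label=(\alph*)]
\item (Brezis--Kato inequality) If $\Delta y\ge h$, then $\Delta y_+\ge1_{\{y>0\}}h$.
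\item If $y\ge0$ and $\Delta y\ge0$, then $y\in L^\infty_{\loc}\cap W^{1,2}_{\loc}$.
\end{enumerate}
\end{thm}

In particular, if $Hv\le0$, then $v_+$ is locally bounded and $\Delta v_+\ge v_+$. We also need the following Caccioppoli inequality, cf.\ \cite{BFP}. If $y,S\ge0$ are locally bounded and $\Delta y\ge S$, then
\begin{equation}\label{eq:cacc}
(p-1)\int S\,y^{p-1}\chi^2\le\int y^p|\nabla\chi|^2
\end{equation}
for $1<p<\infty$ and every compactly supported Lipschitz function $\chi$. To see this, test the inequality with $(y+\delta)^{p-1}\chi^2$, which is allowed by (b), absorb the terms containing $\nabla y$ by Young's inequality, and let $\delta\downarrow0$.

\subsection{A Liouville theorem}

\begin{lem}\label{lem:liouville}
Let $1<p<\infty$. If $0\le y\in L^p(M,dm_p)$ and $\Delta y\ge y$, then $y=0$.
\end{lem}

\begin{proof}
Let $\tilde r$ be the distance from $o$ in the length metric $\varrho^{-2}g$. On $B_{\varrho(x)/2}(x)$ we have $\varrho\le\frac32\varrho(x)$, so a curve from $x$ leaving this relatively compact ball has length at least $1/3$ in the new metric. The new metric is therefore complete, and $\tilde r$ is proper by the Hopf--Rinow theorem for length spaces. The functions $\chi_k=\min\{1,(2-\tilde r/k)_+\}$ have compact support, increase to $1$, and satisfy $|\nabla\chi_k|\le1/(k\varrho)$.

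Fix $R>0$ and let $\phi=\exp(-\sqrt{p-1}\,(r-R)_+)$. Since $\varrho\le1$,
\[
|\nabla(\phi\chi_k)|^2\le(p-1)\phi^2\chi_k^2\,1_{M\setminus B_R}+\frac{2\sqrt{p-1}+1}{k}\,\varrho^{-2}\phi^2 .
\]
Apply \eqref{eq:cacc} with $S=y$ and $\chi=\phi\chi_k$. The integrals over $M\setminus B_R$ cancel, leaving
\[
\int_{B_R}y^p\chi_k^2\,d\mu_g\le\frac{C(p,R)}{k}\int_My^p\,dm_p .
\]
Letting $k\to\infty$ gives $y=0$ on $B_R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Clearly (iii) implies (ii). If (ii) holds and $y\ge0$ is bounded with $\Delta y\ge y$, then $H(-y)\ge0$ and so $y=0$. Thus (ii) implies (i), as in \cite{G16}.

Next we prove the last assertion. Let $Hu\ge0$ and $u\ge-c-w$, with $w\in\Sp(M)$ written as in \eqref{eq:w}. The function $v=-u-c$ satisfies $Hv\le0$ and $v\le w$. For integers $k,l\ge0$ set $\eps_k=2^{-k-2}$ and
\begin{align*}
A_{k,l}&=\{2^{-k-1}<\varrho\le2^{-k},\ l\le r<l+1\},\\
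A'_{k,l}&=\{2^{-k-2}<\varrho<2^{1-k},\ l-1<r<l+2\}.
\end{align*}
If $E\subset A_{k,l}$ is compact, then $E^{\eps_k}\subset A'_{k,l}$. Moreover $E^{\eps_k}$ is relatively compact, being covered by finitely many balls of radius $2\eps_k$ centered in $E$. On $A'_{k,l}$ we have $\eps_k^{-1}\le8\varrho^{-1}$, and the density of $dm_p$ varies at most by a factor depending only on $p$. Applying Theorem \ref{thm:E} and taking the supremum over $E$, we get
\[
\int_{A_{k,l}}v_+^p\,dm_p\le C(N,p)\sum_{j=0}^N\int_{A'_{k,l}}|\varrho^{-2j}f_j|^p\,dm_p .
\]
The sets $A_{k,l}$ cover $M$, and each point lies in at most nine of the sets $A'_{k,l}$. Hence $v_+\in L^p(M,dm_p)$. Since $\Delta v_+\ge v_+$, Lemma \ref{lem:liouville} gives $v_+=0$, that is, $u\ge-c$.

Finally, assume (i) and let $u$ be as in (iii). By what we have just shown, $y=(-u)_+$ is bounded, and $H(-y)\ge0$ by the Brezis--Kato inequality. By \eqref{eq:BM}, $y=0$. This proves (iii). \qed

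\begin{proof}[Proof of Corollary \ref{cor:B}]
As $\varrho\equiv1$, all the distributions $u_j=H^ju$ belong to $\Sp(M)$. If $Hu_j\ge0$, the last assertion of Theorem \ref{thm:A}, with $c=0$ and $w=-u_j$, gives $u_j\ge0$. Use this for $j=k-1,\dots,0$.
\end{proof}

\section{Majorization results}\label{sec:major}

Let $P_t$ be the minimal heat semigroup of $M$ and $Q_t=e^{-t}P_t$. The following facts hold on every manifold, see \cite{Gr09}. The operator $Q_t$ has a smooth positive symmetric kernel and is a contraction of $L^p(M)$ for $1\le p\le\infty$. For $f\in L^p(M)$, the function $Q_tf$ is a smooth solution of $(\partial_t+H)Q_tf=0$ for $t>0$. For $\varphi\in C_c^\infty(M)$,
\begin{equation}\label{eq:semigroup}
HQ_t\varphi=Q_tH\varphi,\qquad Q_t\varphi=\varphi-\int_0^tQ_sH\varphi\,ds .
\end{equation}

In Sections \ref{sec:short} and \ref{sec:proofF} we work under the assumptions of Proposition \ref{prop:F}. Expanding $\Delta^j=(1-H)^j$, we may assume that
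\[
w=\sum_{j=0}^NH^jf_j .
\]
Since $\tau\le1$, this increases $\sum_j\tau^{-j}\|f_j\|_p$ at most by the factor $2^N$. For $t>0$ we define the smooth function $Q_tw=\sum_jH^jQ_tf_j$.

\subsection{Comparison with the heat flow}\label{sec:short}

The first estimate is qualitative. Its constant depends on all the data, but will only serve to show that a series converges.

\begin{lem}\label{lem:short}
For each compact set $K\subset\Omega$ there is a constant $C$ such that, for all $t>0$,
\[
v-Q_tw\le Ct^2\qquad\text{a.e.\ on }K .
\]
\end{lem}

\begin{proof}
The function $v$ is bounded above on $K$. Since $\|Q_tf_j\|_p\le\|f_j\|_p$, interior parabolic estimates show that $Q_tw$ is bounded on $[1,\infty)\times K$. It remains to consider $t\le1$.

The distributions $\sigma=w-v$ and $\nu=-Hv$ are non-negative Radon measures on $\Omega$. Take $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\chi=1$ on an open neighborhood $\Omega'$ of $K$. On $\Omega'$, set $Y(t)=0$ for $t\le0$ and
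\[
Y(t)=v-Q_tw+Q_t(\chi\sigma)+\int_0^tQ_s(\chi\nu)\,ds\qquad\text{for }t>0 .
\]
By \eqref{eq:semigroup}, as $t\downarrow0$ we have $Y(t)\to v-w+\chi\sigma=0$ in the sense of distributions on $\Omega'$. For $t>0$, the same identities give $(\partial_t+H)Y=Hv+\chi\nu=0$ on $\Omega'$. Thus $Y$ is weakly continuous in $t$ and solves $(\partial_t+H)Y=0$ on the whole of $\R\times\Omega'$.

By hypoellipticity $Y$ is smooth. As it vanishes for $t\le0$, it satisfies $|Y|\le Ct^2$ on $(0,1]\times K$. The last two terms in the definition of $Y$ are non-negative, so $v-Q_tw\le Y(t)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:F}}\label{sec:proofF}

We regularize $w$ by infinite products of resolvents. The device is modelled on the classical construction of smooth functions as infinite convolutions, \cite[Section 1.3]{H}.

For $k\ge0$ let $\tau_k=2^{-k}\tau$. Take independent exponential random variables $\xi_0,\xi_1,\dots$ of mean one, and let $\pi_k$ be the law of $\sum_{i\ge k}\tau_i\xi_i$. This is a probability measure on $(0,\infty)$ with mean $2\tau_k$ and variance $\frac43\tau_k^2$, so
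\begin{equation}\label{eq:moment}
\int t^2\,\pi_k(dt)\le6\cdot4^{-k}.
\end{equation}
Define
\[
J_k=\int_0^\infty Q_t\,e^{-t/\tau_k}\frac{dt}{\tau_k},\qquad \Pi_k=\int_0^\infty Q_t\,\pi_k(dt).
\]
These are commuting contractions of $L^p(M)$. They satisfy $\Pi_k=J_k\Pi_{k+1}$, and $(1+\tau_kH)J_kf=f$ for $f\in L^p(M)$. Consequently
\begin{equation}\label{eq:Pi}
(1+\tau_kH)\Pi_kf=\Pi_{k+1}f,\qquad H\Pi_kf=\tau_k^{-1}\Pi_{k+1}(1-J_k)f .
\end{equation}
Iterating the second identity, we find that $H^j\Pi_kf\in L^p(M)$, with norm at most $(2^{k+N}/\tau)^j\|f\|_p$ for $j\le N$. Hence
\[
w_k=\sum_{j=0}^NH^j\Pi_kf_j
\]
is a \emph{function}, and $\|w_k\|_p\le2^{N^2+kN}\sum_j\tau^{-j}\|f_j\|_p$. We put
\begin{equation}\label{eq:F0}
F_0=\sum_{k\ge0}2^{-k(N+1)}|w_k|,\qquad F=8^{2N+4}F_0,\qquad y_k=(v-w_k)_+ .
\end{equation}
Then $F$ satisfies the norm bound in (i).

For test functions $\varphi$, Fubini's theorem gives $\langle w_k,\varphi\rangle=\int\langle Q_tw,\varphi\rangle\,\pi_k(dt)$. By Lemma \ref{lem:short} and \eqref{eq:moment}, on each compact subset of $\Omega$ we have $y_k\le C4^{-k}$, with $C$ independent of $k$. Therefore the series
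\[
U=\sum_{k\ge0}y_k,\qquad S=\sum_{k\ge0}2^{k-1}y_k
\]
converge in $L^\infty_{\loc}(\Omega)$. Since $v\le y_0+|w_0|\le U+F$, we have (i).

To prove (ii), let $Z_k=v-w_k$. From $Hv\le0$ and the first identity in \eqref{eq:Pi},
\[
\tau_kHZ_k\le w_k-w_{k+1}=Z_{k+1}-Z_k .
\]
Equivalently, $\tau_k\Delta Z_k\ge(1+\tau_k)Z_k-Z_{k+1}$. The Brezis--Kato inequality now yields
\[
\tau\Delta y_k\ge2^k(y_k-y_{k+1}).
\]
Summing over $k$, and using that $2^ky_{k+1}\to0$ locally uniformly, we obtain
\[
\tau\Delta U\ge y_0+\sum_{k\ge1}2^{k-1}y_k\ge S\ge U/2 .
\]

To prove (iii), fix an integer $l\ge1$. By the definition of $S$, we have $\sum_{k\ge l}y_k\le2^{1-l}S$. For $k<l$, by \eqref{eq:F0},
\[
y_k\le y_l+|w_k|+|w_l|\le2^{1-l}S+2\cdot2^{l(N+1)}F_0 .
\]
It follows that, almost everywhere and for all $l\ge1$,
\[
U\le(2l+2)2^{-l}S+2l\,2^{l(N+1)}F_0\le4\cdot2^{-l/2}S+2^{l(N+2)}F_0 .
\]
Given $\lambda\ge1$, choose $l$ with $4\lambda\le2^{l/2}<8\lambda$. Then $\lambda U\le S+\lambda^{2N+5}F$, as required. \qed

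\subsection{Proof of Theorem \ref{thm:E}}

Superlinear absorption gives interior bounds which do not involve boundary values. We derive them by testing with a high power of a cut-off, as in \cite{Br}.

\begin{lem}\label{lem:absorb}
Let $p$, $\eps$ and $E$ be as in Theorem \ref{thm:E}, and let $m>1$. Let $U,S\in L^\infty_{\loc}(E^\eps)$ and $F\in L^p(E^\eps)$ be non-negative. If $\eps^2\Delta U\ge S$ and, almost everywhere, $S\ge\lambda U-\lambda^mF$ for all $\lambda\ge1$, then
\[
\|U\|_{L^p(E)}\le C(m,p)\|F\|_{L^p(E^\eps)}.
\]
\end{lem}

\begin{proof}
Let $\eta=(1-2d(\cdot,E)/\eps)_+$, $a=1+p(m-1)$ and $\Lambda=1+4a^2/(p-1)$. By \eqref{eq:cacc} with $\chi=\eta^a$,
\[
\int SU^{p-1}\eta^{2a}\le(\Lambda-1)\int U^p\eta^{2a-2}.
\]
At each point where $\eta>0$, bound $S$ from below using $\lambda=\Lambda\eta^{-2}$. This gives
\[
\int U^p\eta^{2a-2}\le\Lambda^m\int FU^{p-1}\eta^{2a-2m}.
\]
In terms of the bounded function $W=U\eta^{2(m-1)}$, the inequality reads $\int W^p\le\Lambda^m\int FW^{p-1}$. H\"older's inequality gives $\|W\|_p\le\Lambda^m\|F\|_p$, and $W=U$ on $E$.
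\end{proof}

Under the assumptions of Theorem \ref{thm:E}, extend the $f_j$ by zero and apply Proposition \ref{prop:F} with $\Omega=E^\eps$ and $\tau=\eps^2$. Since $v_+\le U+F$, Lemma \ref{lem:absorb} gives
\[
\|v_+\|_{L^p(E)}\le C\|F\|_p\le C\sum_j\eps^{-2j}\|f_j\|_{L^p(E^\eps)} .
\]
This proves Theorem \ref{thm:E} and completes the proof of Theorem \ref{thm:A}. \qed

\subsection{Proof of Theorem \ref{thm:D}}

For $q>1$, $U\ge0$ and $\lambda,\eps>0$ one has
\[
\eps^2U^q\ge\lambda U-\lambda^{q/(q-1)}\eps^{-2/(q-1)},
\]
as is seen by distinguishing whether $\eps^2U^{q-1}\ge\lambda$ or not. By Lemma \ref{lem:absorb}, every non-negative $C^2$ solution of $\Delta U=U^q$ on $E^\eps$ therefore satisfies
\begin{equation}\label{eq:universal}
\int_EU^2\le C(q,\eps)\vol E^\eps .
\end{equation}

\begin{lem}\label{lem:sub}
Assume \eqref{eq:KO} and let $q>1$. If $0\le U\in L^\infty_{\loc}(M)$ and $\Delta U\ge U^q$, then $U=0$.
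\end{lem}

\begin{proof}
If $M$ is compact, test the inequality with $1$. Otherwise, exhaust $M$ by smooth domains $\Omega_h\Subset\Omega_{h+1}$. Let $U_h\ge0$ be the classical solution of $\Delta U_h=U_h^q$ on $\Omega_h$ with boundary value $1+\|U\|_{L^\infty(\Omega_{h+1})}$. It exists because $0$ is a subsolution and this constant is a supersolution. By the Brezis--Kato inequality, $(U-U_h)_+$ is subharmonic. It vanishes near $\partial\Omega_h$, hence identically.

By \eqref{eq:universal} the subharmonic functions $U_h$ are bounded in $L^2_{\loc}$, and so in $L^\infty_{\loc}$. By elliptic estimates, a subsequence converges in $C^2_{\loc}$ to a solution on $M$ which dominates $U$. This solution is zero by \eqref{eq:KO}.
\end{proof}

Assume \eqref{eq:KO}, and let $Hu\ge0$ and $u\ge-w$ with $w\in\Bd(M)$. Apply Proposition \ref{prop:F} to $v=-u$, with $\Omega=M$, $p=\infty$ and $\tau=1$. Choose $A>\|F\|_\infty$. We claim that
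\[
\Delta U\ge S\ge\tfrac12\,U\Bigl(\frac{U}{2A}\Bigr)^{1/(m-1)} .
\]
Where $U\le2A$ this follows from (ii). Elsewhere it follows from (iii) with $\lambda=(U/2A)^{1/(m-1)}$. Thus a positive multiple of $U$ satisfies the assumptions of Lemma \ref{lem:sub} with $q=m/(m-1)$, and $U=0$.

By (i), $v\le A$. The function $y=v_+/A$ then satisfies $\Delta y\ge y\ge y^2$, and Lemma \ref{lem:sub} gives $y=0$. Hence $u\ge0$.

It remains to verify \eqref{eq:KO} in the two cases. Let $U\ge0$ be a $C^2$ solution of $\Delta U=U^q$.

\smallskip
\emph{Case (a).} This is the argument of Cheng and Yau, \cite{CY}; see also \cite{PRS}. With $a=(q-1)/2$ and $\phi=-(1+U)^{-a}$, one computes
\[
a\Bigl(\frac{U}{1+U}\Bigr)^q=|\phi|\,\Delta\phi+\frac{a+1}{a}|\nabla\phi|^2 .
\]
Along an Omori--Yau sequence for $\phi$ we get both $U(x_k)\to0$ and $U(x_k)\to\sup U$. Hence $U\equiv0$.

\smallskip
\emph{Case (b).} We use Grigor'yan's uniqueness argument for the heat equation, \cite[Section 9]{Gr99}. Let
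\[
y(t)=((q-1)t)^{-1/(q-1)},\qquad Z=(U-y(t))_+,\qquad I(t,R)=\int_{B_R}Z(t)^2 .
\]
Since $y(t)\to\infty$ as $t\downarrow0$, the function $Z$ vanishes on any given compact set for small $t$, and we set $Z(0)=0$. Where $Z>0$ we have $\partial_tZ=y^q\le U^q=\Delta Z$. By \eqref{eq:universal},
\[
I(t,2R)\le Ce^{h(R)},\qquad h(R)=\log(2+\vol B_{2R+1}).
\]

Fix $0\le s<t$. Let $\chi$ be a cut-off equal to $1$ on $B_{3R/2}$ and to $0$ outside $B_{2R}$, with $|\nabla\chi|\le2/R$. For $\theta\in[s,t]$ let
\[
\xi(\theta,\cdot)=-\frac{(r-R)_+^2}{4(2t-s-\theta)},\qquad\text{so that}\qquad\partial_\theta\xi+|\nabla\xi|^2\le0 .
\]
Integration by parts and Young's inequality give
\[
\frac{d}{d\theta}\int Z^2\chi^2e^\xi\le\int Z^2\chi^2e^\xi\bigl(\partial_\theta\xi+|\nabla\xi|^2\bigr)+4\int Z^2|\nabla\chi|^2e^\xi .
\]
Where $\nabla\chi\ne0$ we have $\xi\le-R^2/(32(t-s))$. Consequently
\[
I(t,R)\le I(s,2R)+\frac{C(t-s)}{R^2}\qquad\text{whenever}\qquad t-s\le\frac{R^2}{32h(R)} .
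\]
For $R_k=2^kR$, assumption (b) and the monotonicity of $h$ give $\sum_kR_k^2/h(R_k)=\infty$. So finitely many applications of this inequality, with radii $R_0,R_1,\dots$, lead from time $t$ to time $0$ and show that $I(t,R)\le CtR^{-2}$. Letting $R\to\infty$ we find $U\le y(t)$ for every $t>0$. As $y(t)\to0$ when $t\to\infty$, we conclude that $U\equiv0$. \qed

\section{Counterexamples to the positivity preserving property}\label{sec:counter}

\subsection{Proof of Theorem \ref{thm:C}}

It is enough to consider $0<\eps<1$ and $n=3$, since one can then take products with flat tori. We build a manifold on which a strong drift leads to infinity along a channel. Next to the channel there is a region where the diffusion is slow, and this region prevents explosion.

Let $M=\R\times\mathbb S^1\times\mathbb S^1$, with coordinates $(x,y,z)$ and $\mathbb S^1=\R/2\pi\mathbb Z$. Choose smooth functions $b>0$ and $A$ on $\R$ with
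\[
b=1,\ A=0\quad\text{for }x\le0,\qquad\qquad b=x^\eps,\ A=\tfrac3\eps x^{1+\eps}\quad\text{for }x\ge1 .
\]
Choose also a smooth function $\beta(y)\ge0$ on $\mathbb S^1$, supported in $\{\cos y<0\}$ and with mean value $1$. Set $\kappa=1+b(x)\beta(y)$ and
\[
g=\kappa\,\bigl(dx^2+b^{-1}dy^2\bigr)+b\,e^{2\int_0^xA}\,dz^2 .
\]
Since $g\ge dx^2$, the manifold is complete. The volume density is $\kappa\,e^{\int_0^xA}$, so $\log\vol B_R\le CR^{2+\eps}$ for $R\ge1$. On functions of $(x,y)$,
\[
\Delta=\kappa^{-1}\bigl(\partial_x^2+A\,\partial_x+b\,\partial_y^2\bigr).
\]
As $\beta-1$ has mean zero, there is a smooth function $G(y)\ge0$ on $\mathbb S^1$ with $G''=\beta-1$. It satisfies
\begin{equation}\label{eq:G}
\Delta G=\frac{b\beta-b}{\kappa}\le1-\frac b\kappa .
\end{equation}

We first show that $M$ is stochastically complete, by Khas'minskii's criterion. Let $\psi(x)\ge0$ be smooth, with $\psi=-x$ for $x\le-1$ and $\psi=\log x$ for $x\ge2$. Then $\psi''+A\psi'\le Kb$ on $\R$ for some $K>0$. By \eqref{eq:G}, the proper function $\gamma=\psi+KG\ge0$ satisfies $\Delta\gamma\le K$. Let $h\ge0$ be a bounded $C^2$ solution of $\Delta h\ge h$ and let $\delta>0$. At a maximum point of $h-\delta\gamma$ we have $h\le\Delta h\le\delta K$. Therefore $h\le\delta(\gamma+K)$ on $M$, and letting $\delta\to0$ gives $h\equiv0$.

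Now define
\[
v=(x^\eps\cos y-2)_+\quad\text{for }x\ge1,\qquad\qquad v=0\quad\text{for }x<1 .
\]
The support of $v$ lies in the open set $\{x>1,\ \cos y>0\}$. On this set $\kappa=1$ and
\[
\Delta(x^\eps\cos y)=\bigl(2x^{2\eps}-\eps(1-\eps)x^{\eps-2}\bigr)\cos y\ge x^\eps\cos y .
\]
By the Brezis--Kato inequality, $Hv\le0$ on $M$. On the other hand, \eqref{eq:G} gives
\[
0\le v\le\frac b\kappa\le1-\Delta G\le H(G+1).
\]
On an exhaustion of $M$ by smooth domains, solve $Hf_k=v$ with zero boundary values. By the maximum principle the sequence $f_k$ is increasing and $0\le f_k\le G+1$. Its limit $f$ is bounded and non-negative, and it satisfies $Hf=v$. Thus $Hf\ge0$, $Hf\ne0$ and $H^2f=Hv\le0$. \qed

\subsection{Optimality of the weight}\label{sec:weight}

We justify the two claims of Remark \ref{rmk:sharp} concerning $dm_p$. In each case we exhibit a stochastically complete surface with a non-zero function $v\ge0$ such that $Hv\le0$ and $v^p$ is integrable for the modified measure. Then $u=-v$ contradicts the modified statement.

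Let $k=1/\sqrt{p-1}$ and $a=1/k-k$, and endow $\R\times\mathbb S^1$ with the metric $dx^2+e^{2ax}dz^2$. This surface is complete with constant curvature, hence stochastically complete. Since $k^2+ak=1$, we have $\Delta e^{kx}=e^{kx}$, so $v=(e^{kx}-1)_+$ satisfies $Hv\le0$. As $pk+a=2\sqrt{p-1}$, the integral $\int v^pe^{-\theta r}\,d\mu_g$ is finite for every $\theta>2\sqrt{p-1}$.

Finally, $\R^2\setminus\{0\}$ is stochastically complete and has $\varrho=\min\{1,|x|\}$. The fundamental solution $v>0$ of $H$ on $\R^2$ satisfies $Hv=0$ away from the origin. It has a logarithmic singularity and decays exponentially, so $\int v^p\varrho^{-2+\eps}\,dx<\infty$ for every $\eps>0$.

\end{document}
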